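# Sharp mesh dependence of Schwarz preconditioned GMRES in the Euclidean norm, and an optimal weighted preconditioner

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we settle whether additive Schwarz preconditioned GMRES has a mesh-independent convergence rate in the Euclidean norm, a question left open by Cai and Zou in 2002. The answer is negative. We consider second order elliptic problems in two and three dimensions and any fixed overlapping decomposition in which two subdomain boundaries cross, with or without a coarse space. On a mesh of size $h$, both left and right preconditioned GMRES can stagnate completely for $c\log(1/h)$ steps, which matches the known upper bound. For generic source terms, right preconditioned GMRES with any fixed restart length needs at least $c/h$ steps. We also construct a two-level Schwarz preconditioner with smooth diagonal weights whose Euclidean convergence rate, on convex domains, is independent of the mesh size and of the number of subdomains.

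**Key words.** GMRES; additive Schwarz preconditioners; Euclidean norm; stagnation; optimal convergence

**AMS subject classifications.** 65F08; 65F10; 65N30; 65N55

## 1. Introduction

We consider the boundary value problem
$$Lu:=-\nabla\cdot(\kappa\nabla u)+b\cdot\nabla u+\gamma u=f\quad\text{in }\Omega,\tag{1.1}$$
$$u=0\quad\text{on }\partial\Omega,\tag{1.2}$$
where $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz polygon or polyhedron, $\kappa$ and $b$ are Lipschitz continuous, $\inf\kappa>0$, $\gamma\in L^\infty(\Omega)$ and $f\in L^2(\Omega)$. All data are real. The form
$$a(v,w):=(\kappa\nabla v,\nabla w)+(b\cdot\nabla v+\gamma v,w)$$
is assumed to be coercive on $V:=H_0^1(\Omega)$. The adjoint problem then satisfies the same assumptions.

Finite element systems for (1.1)–(1.2) are commonly solved by GMRES [17] with an overlapping Schwarz preconditioner [22]. The usual implementation minimizes the Euclidean norm of the residual. The optimal convergence theory, however, concerns a different algorithm, which minimizes an energy norm.

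In [3], the energy version of GMRES with the two-level additive Schwarz preconditioner is shown to converge independently of the mesh size and the number of subdomains. In [4], Cai and Zou take up the same question for the Euclidean version. They give examples in which the symmetric part of the preconditioned matrix has a negative eigenvalue and the best eigenvector matrix has condition number of order $h^{-1/2}$. Thus the bounds of [5] and [17] cannot establish optimality, but whether the iteration number grows remains undecided.

In [18], the two versions are compared through norm equivalence. Such a comparison costs $O(\log(1/h))$ additional iterations; see also [7, Corollary 5.8]. This loss is still present in recent results [6, 15]. In [14], it is proved that weighted and Euclidean GMRES can have arbitrary pairs of convergence curves, but the matrices are constructed from the curves and do not come from a given discretization. Whether weighted convergence results carry over to Euclidean GMRES is described as unresolved in [21] and, for operator preconditioning, in [15].

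We prove that the logarithmic loss really occurs for the classical additive Schwarz method. It does so even for the Poisson equation on a square with four subdomains, generous overlap and exact local solves. The results are as follows.

* The worst-case Euclidean iteration number, and the shortest restart length that guarantees convergence, are at least $c\log(1/h)$. They have exactly this order whenever the energy theory applies (Theorem 3.7 and Corollary 3.8).
* With right preconditioning, the logarithmic growth occurs for one fixed smooth $f$. For generic $f\in L^2(\Omega)$, every fixed restart length leads to at least $c/h$ iterations (Theorem 3.7).
* Smooth diagonal weights and a multiplicative coarse correction give an optimal Euclidean rate with the same local and coarse solves (Theorem 4.3).

The lower bounds have two ingredients. Each application of the right preconditioned matrix puts part of the residual on the subdomain boundaries, where the Euclidean norm magnifies it by $h^{-1/2}$. The singular functions at a crossing of these boundaries prevent a polynomial of degree $k$ from cancelling this part beyond a factor $C^{-k}$.

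Section 2 describes the linear systems and the preconditioner. Section 3 proves the lower bounds. Section 4 introduces and analyzes the weighted preconditioner, and Section 5 concludes. Three proofs are placed in the appendices.

## 2. Discretization of (1.1)–(1.2) and the additive Schwarz preconditioner

Let $\Omega_1,\dots,\Omega_J$ be open Lipschitz polygons or polyhedra whose union is $\Omega$. Let $V_0\subset V$ be either $\{0\}$ or the space of continuous piecewise linear functions on a coarse simplicial mesh. We take a shape-regular, quasi-uniform family of conforming simplicial meshes of size $h\le1$ that refine the coarse mesh and resolve every $\Omega_i$. The piecewise linear subspace of $V$ is denoted by $V_h$. We put $V_{i,h}=V_h\cap H_0^1(\Omega_i)$ and $V_{0,h}=V_0$.

In Sections 2 and 3, the subdomains and $V_0$ are fixed. The constants $c,C>0$ are independent of $h$ and of all iteration indices. For $k\ge1$, factors that are constant or polynomial in $k$ are absorbed in $C^k$. We write $\|\cdot\|_s$ for the $H^s(\Omega)$ norm and $|\cdot|$ for the Euclidean norm.

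Let $z_1,\dots,z_n$ be the interior nodes, and let $\varphi_j$ be $h^{-d/2}$ times the hat function at $z_j$. This common factor changes neither the preconditioned matrices nor the relative residuals. The coefficient vector of $w\in V_h$ is denoted by $\mathbf w$. With $[y]:=((y,\varphi_j))_{j=1}^n$, the linear system is
$$\mathbf A\mathbf u=[f],\qquad \mathbf A=(a(\varphi_j,\varphi_i))_{i,j=1}^n.\tag{2.1}$$
Let $\mathbf R_i^{\rm T}$ represent the inclusion $V_{i,h}\subset V_h$. The additive Schwarz preconditioner is
$$\mathbf B=\sum_{i=0}^J\mathbf B_i,\qquad \mathbf B_i=\mathbf R_i^{\rm T}(\mathbf R_i\mathbf A\mathbf R_i^{\rm T})^{-1}\mathbf R_i,\tag{2.2}$$
with $\mathbf B_0=\mathbf O$ if $V_0=\{0\}$. By coercivity, $\mathbf B$ has a positive definite symmetric part and is therefore invertible.

Let $P_{i,h}:V\to V_{i,h}$ be the Galerkin projection, defined by $a(P_{i,h}v,w)=a(v,w)$ for all $w\in V_{i,h}$. Let $P_i$ be the Galerkin projection onto $H_0^1(\Omega_i)$ for $i\ge1$, and put $P_0=P_{0,h}$. The operators
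$$T=\sum_{i=0}^JP_i,\qquad T_h=\sum_{i=0}^JP_{i,h}$$
are uniformly bounded on $V$, and $\mathbf B\mathbf A$ represents $T_h$ on $V_h$. The exact and discrete solution operators are denoted by $G:L^2(\Omega)\to V$ and $G_h:L^2(\Omega)\to V_h$.

Let $\mathcal P_k$ be the space of real polynomials $\pi(t)=\sum_{l=1}^k\pi_lt^l$, with the norm $\|\pi\|=\sum_l|\pi_l|$. For a matrix $\mathbf Z$, the $k$th GMRES residual is the shortest vector of the form $\mathbf r_0+\pi(\mathbf Z)\mathbf r_0$ with $\pi\in\mathcal P_k$. Right and left preconditioning correspond to the matrices $\mathbf A\mathbf B$ and $\mathbf B\mathbf A$. The method restarted every $k$ steps is denoted by GMRES($k$).

The *skeleton* $\Sigma$ is the union of all $\partial\Omega_i$ and all faces of the coarse mesh. Let $\mathbf Q$ be the coordinate projection onto the nodes in $\Sigma$, and define
$$|\mathbf x|_*:=\max_{0\ne w\in V_h}\frac{\mathbf x^{\rm T}\mathbf w}{\|w\|_1}.$$
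Scaling, coercivity and the inverse inequality give
$$c\|w\|_0\le|\mathbf w|\le C\|w\|_0,\qquad |[y]|\le C\|y\|_0,\qquad c\|w\|_1\le|\mathbf A\mathbf w|_*\le C\|w\|_1,\tag{2.3}$$
$$ch|\mathbf x|\le|\mathbf x|_*\le C|\mathbf x|,\qquad |\mathbf Q\mathbf x|_*\le Ch^{1/2}|\mathbf Q\mathbf x|.\tag{2.4}$$
The last estimate follows from $|\mathbf Q\mathbf w|\le Ch^{1/2}\|w\|_{L^2(\Sigma)}$ and the trace theorem.

**Lemma 2.1.** *Let $X=V\cap H^{5/4}(\Omega)$. For $y\in L^2(\Omega)$ and $v\in X$,*
$$\|Gy\|_{5/4}+h^{-1/4}\|(G-G_h)y\|_1\le C\|y\|_0,$$
$$\|P_iv\|_{5/4}+h^{-1/4}\|(P_i-P_{i,h})v\|_1\le C\|v\|_{5/4},\qquad 0\le i\le J.$$

*Proof.* See Appendix A. ∎

The lower bounds require one geometric condition.

**Assumption 1 (crossing).** There are a ball $U$ with center $x_*\in\bar\Omega$, and polar ($d=2$) or cylindrical ($d=3$) coordinates with radius $r$, angle $\vartheta$ and $r(x_*)=0$, such that
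$$\Omega_i\cap U\cap\{r>0\}=U\cap\{r>0,\ \vartheta\in I_i\},\qquad 1\le i\le J.$$
Each $I_i$ is empty, the whole circle, or an open arc of length less than $2\pi$. Two of the $I_i$ intersect and neither contains the other.

In the plane, this holds whenever edges of two subdomains cross transversally. It holds for every tensor-product decomposition into overlapping boxes that is split in at least two directions. It also holds for an L-shaped domain covered by its two maximal rectangles.

## 3. Mesh dependence of GMRES for the preconditioned system

In this section, $\mathbf Z=\mathbf A\mathbf B$ and Assumption 1 is in force.

### 3.1. The part of the residual on the skeleton

Let $N(x)$ be the number of subdomains containing $x$, and put $\mathbf N=\operatorname{diag}(N(z_j))$. For $\varphi\in V_0$, we compute $L\varphi\in L^\infty(\Omega)$ separately on each coarse element. Since $V_0$ is fixed, $\|LP_0v\|_0\le C\|v\|_1$.

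**Lemma 3.1.** *If $\mathbf x=\mathbf A\mathbf v$ and $y\in L^2(\Omega)$, then*
$$(\mathbf I-\mathbf Q)\mathbf Z\mathbf x=(\mathbf I-\mathbf Q)(\mathbf N\mathbf x+[LP_0v]),\qquad(\mathbf I-\mathbf Q)\mathbf N[y]=(\mathbf I-\mathbf Q)[Ny].\tag{3.1}$$
*Moreover, for $l\ge1$,*
$$|(\mathbf I-\mathbf Q)\mathbf Z^l\mathbf x|+|\mathbf Q\mathbf Z^l\mathbf x|_*+h^{1/2}|\mathbf Z^l\mathbf Q\mathbf x|\le C^l|\mathbf x|.\tag{3.2}$$

*Proof.* We have $(\mathbf Z\mathbf x)_j=a(T_hv,\varphi_j)$. Let $z_j\notin\Sigma$. Since $\Sigma$ is a union of closed mesh faces, the connected set $\{\varphi_j>0\}$ does not meet $\Sigma$. In particular, $N$ is constant on this set.

If $z_j\in\Omega_i$, then $\varphi_j\in V_{i,h}$ and $a(P_{i,h}v,\varphi_j)=a(v,\varphi_j)$. Otherwise $a(P_{i,h}v,\varphi_j)=0$. Integration by parts in one coarse element gives $a(P_0v,\varphi_j)=(LP_0v,\varphi_j)$. This proves (3.1).

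By (2.3) and the boundedness of $T_h$, we have $|\mathbf Z^l\mathbf x|_*\le C^l|\mathbf x|_*$. By (3.1),
$$|(\mathbf I-\mathbf Q)\mathbf Z^{l+1}\mathbf x|\le J|(\mathbf I-\mathbf Q)\mathbf Z^l\mathbf x|+C|\mathbf Z^l\mathbf x|_*.$$
Induction bounds the first term of (3.2). The second is then bounded by writing $\mathbf Q=\mathbf I-(\mathbf I-\mathbf Q)$. For the third, (2.4) gives $|\mathbf Z^l\mathbf Q\mathbf x|\le C^lh^{-1}|\mathbf Q\mathbf x|_*\le C^lh^{-1/2}|\mathbf x|$. ∎

We now define the continuous counterpart of $\mathbf Q\mathbf Z^l[f]$. For $f\in L^2(\Omega)$, put
$$y_0=f,\qquad y_{l+1}=Ny_l+LP_0T^lGf,\qquad S_lf=T^lGf-Gy_l.\tag{3.3}$$
The maps $S_l$ are linear, and Lemma 2.1 gives
$$\|y_l\|_0+\|S_lf\|_{5/4}\le C^l\|f\|_0,\qquad l\ge1.\tag{3.4}$$
For $\pi\in\mathcal P_k$, write $S_\pi=\sum_l\pi_lS_l$, and set
$$\beta_k(f):=\min\{\|S_\pi f\|_1:\ \pi\in\mathcal P_k,\ \|\pi\|=1\}.$$
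This quantity does not depend on the fine mesh.

**Lemma 3.2.** *There is a constant $C_1\ge1$ with the following property. Let $\|f\|_0=1$, $\beta_k(f)>0$ and $[f]\neq0$, and put*
$$\mathbf x_0=[f]/|[f]|,\qquad \Gamma=3C_1^k\max\{1,\beta_k(f)^{-1}\}.$$
*If $h\le\Gamma^{-4}$, then for every $\pi\in\mathcal P_k$,*
$$\|\pi\|\le\Gamma h^{1/2}|\mathbf Q\pi(\mathbf Z)\mathbf x|\qquad\text{whenever }|\mathbf x-\mathbf x_0|\le\Gamma^{-1},\tag{3.5}$$
$$|(\mathbf I-\mathbf Q)\pi(\mathbf Z)\mathbf x|+h^{1/2}|\pi(\mathbf Z)\mathbf Q\mathbf x|\le\Gamma\|\pi\|\,|\mathbf x|\qquad\text{for all }\mathbf x.\tag{3.6}$$

*Proof.* Estimate (3.6) follows from (3.2). To prove (3.5), define $y_{l,h}$ by the recursion in (3.3) with $T_h,G_h$ in place of $T,G$. The errors $e_l=T_h^lG_hf-T^lGf$ satisfy
$$e_{l+1}=T_he_l+(T_h-T)T^lGf.$$
By Lemma 2.1 and induction, $\|e_l\|_1+\|y_{l,h}-y_l\|_0\le C^{l+1}h^{1/4}$. Hence $w_l:=T_h^lG_hf-G_hy_{l,h}$ satisfies $\|w_l-S_lf\|_1\le C^lh^{1/4}$ for $l\ge1$.

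By (3.1) and induction, $(\mathbf I-\mathbf Q)\mathbf Z^l[f]=(\mathbf I-\mathbf Q)[y_{l,h}]$. Therefore
$$\mathbf A\mathbf w_l=\mathbf Z^l[f]-[y_{l,h}]=\mathbf Q\mathbf Z^l[f]-\mathbf Q[y_{l,h}],$$
and $|\mathbf Q[y_{l,h}]|_*\le C^lh^{1/2}$ by (2.4).

Let $\|\pi\|=1$. Using $|[f]|\le C$, and then (2.4) and (3.2), we obtain
$$\beta_k(f)\le C|\mathbf Q\pi(\mathbf Z)\mathbf x_0|_*+C^kh^{1/4}\le C_1^k\left(h^{1/2}|\mathbf Q\pi(\mathbf Z)\mathbf x|+|\mathbf x-\mathbf x_0|+h^{1/4}\right)$$
for a suitable $C_1$. The expression in parentheses is thus at least $3/\Gamma$. Each of its last two terms is at most $1/\Gamma$, which proves (3.5). ∎

### 3.2. A lower bound for $\beta_k(f)$

Put $p=24/11$ and $p'=24/13$. Since $H^{5/4}(\Omega)\subset W^{1,12/5}(\Omega)$ for $d\le3$, Hölder's inequality gives
$$\|v\|_{W^{1,p}}\le C\|v\|_1^{1/2}\|v\|_{5/4}^{1/2},\qquad v\in X.\tag{3.7}$$
The form $a$ is bounded on $W^{1,p}\times W^{1,p'}$, and $W^{1,p'}(\Omega)\subset L^2(\Omega)$. We extend $a$ and $(\cdot,\cdot)$ to complex functions bilinearly.

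The next lemma is the only place where the crossing is used.

**Lemma 3.3.** *There are an open disc $\Lambda\subset\mathbb C$ and a holomorphic map $\lambda\mapsto\psi_\lambda$ from $\Lambda$ into $W_0^{1,p'}(\Omega)\setminus\{0\}$ such that*
$$a(Tv,\psi_\lambda)=\lambda\,a(v,\psi_\lambda),\qquad v\in X,\ \lambda\in\Lambda.\tag{3.8}$$

*Proof.* See Appendix B. ∎

**Lemma 3.4.** *There is $f_*\in C_c^\infty(\Omega\setminus\Sigma)$ with $\|f_*\|_0=1$ and $\beta_k(f_*)\ge C^{-k}$ for all $k\ge1$.*

*Proof.* For $y\in L^2(\Omega)$ we have $Gy\in X\subset W^{1,p}$, so by density
$$a(Gy,\psi_\lambda)=(y,\psi_\lambda).\tag{3.9}$$
Thus the functionals $a(\cdot,\psi_\lambda)$ on $X$ are nonzero. By (3.8), they are eigenvectors of the transpose of $T|_X$ with distinct eigenvalues. Hence the $\psi_\lambda$ are linearly independent.

The finitely many open sets $\omega_j=\{x\in\Omega\setminus\Sigma:N(x)=j\}$ cover $\Omega$ up to a null set. We can therefore fix $m$ such that the restrictions $\psi_\lambda|_{\omega_m}$ span an infinite-dimensional space.

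Let $Y=\operatorname{span}\{1_{\omega_j}L\varphi:1\le j\le J,\ \varphi\in V_0\}$. The functions $\lambda\mapsto(y,\psi_\lambda)$ with $y\in Y$ form a finite-dimensional space. Choose $\lambda_1,\dots,\lambda_s\in\Lambda$ such that only the zero function of this space vanishes at all these points.

Some $\psi_\lambda|_{\omega_m}$ lies outside the complex span of the real and imaginary parts of the $\psi_{\lambda_j}|_{\omega_m}$. Consequently, there is a real $f_*\in C_c^\infty(\omega_m)$ with $\|f_*\|_0=1$ for which
$$g(\lambda):=(f_*,\psi_\lambda)$$
vanishes at $\lambda_1,\dots,\lambda_s$ but not identically. Fix a closed disc $\Lambda'\subset\Lambda$ on which $g$ has no zero.

Let $\pi\in\mathcal P_k$ with $\|\pi\|=1$. Since $Nf_*=mf_*$ and $NY\subset Y$, the recursion (3.3) gives $y_l-m^lf_*\in Y$. Thus, for some $y\in Y$,
$$S_\pi f_*=(\pi(T)-\pi(m))Gf_*-Gy.$$
By (3.8) and (3.9),
$$a(S_\pi f_*,\psi_\lambda)=(\pi(\lambda)-\pi(m))g(\lambda)-(y,\psi_\lambda).\tag{3.10}$$
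By (3.4) and (3.7), the modulus of the left side on $\Lambda'\cup\{\lambda_1,\dots,\lambda_s\}$ is at most
$$\epsilon:=C^k\|S_\pi f_*\|_1^{1/2}.$$

Taking $\lambda=\lambda_j$ in (3.10) gives $|(y,\psi_{\lambda_j})|\le\epsilon$. By the choice of the $\lambda_j$ and finite dimensionality, $|(y,\psi_\lambda)|\le C\epsilon$ on $\Lambda'$. A second use of (3.10) now shows that $|\pi(\lambda)-\pi(m)|\le C\epsilon$ on $\Lambda'$.

Let $\lambda_0$ and $\rho$ be the center and radius of $\Lambda'$. By Cauchy's estimates, the $l$th Taylor coefficient of $\pi-\pi(m)$ at $\lambda_0$ has modulus at most $C\epsilon\rho^{-l}$. Expanding in powers of $\lambda$, we obtain
$$1=\|\pi\|\le C\epsilon\sum_{l=0}^k\Big(\frac{1+|\lambda_0|}{\rho}\Big)^l\le C^k\|S_\pi f_*\|_1^{1/2}.$$
This proves the lemma. ∎

### 3.3. Stagnation of GMRES

In the next two lemmas, $f$, $\mathbf x_0$ and $\Gamma$ are as in Lemma 3.2.

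**Lemma 3.5.** *Let $\mathbf x_\nu$ be the residual after $\nu\ge1$ cycles of GMRES($k$) for $\mathbf Z$, with initial residual $\mathbf x_0$. Then, without any smallness condition on $h$,*
$$1-|\mathbf x_\nu|^2\le4\Gamma^6\nu h+4\Gamma^2|\mathbf Q\mathbf x_0|^2.\tag{3.11}$$

*Proof.* Put
$$\Delta_\nu=1-|\mathbf x_\nu|^2,\qquad D_\nu=|\mathbf x_\nu-\mathbf x_0|,\qquad \eta_\nu=\Gamma^4\nu h+|\mathbf Q\mathbf x_0|^2.$$
If $4\eta_\nu>\Gamma^{-2}$, the right side of (3.11) exceeds one. For the remaining $\nu$ we have $h\le\Gamma^{-4}$, and we prove by induction that
$$\Delta_\nu+D_\nu^2\le4\eta_\nu.\tag{3.12}$$

The induction hypothesis and $D_0=0$ give $D_j\le\Gamma^{-1}$ for $j<\nu$. Write $\mathbf d_j=\mathbf x_{j+1}-\mathbf x_j=\pi^{(j)}(\mathbf Z)\mathbf x_j$ with $\pi^{(j)}\in\mathcal P_k$. By minimality, $\mathbf x_{j+1}\perp\mathbf d_j$. Hence $|\mathbf x_j|\le1$ and $\Delta_\nu=\sum_{j<\nu}|\mathbf d_j|^2$. By (3.6) and (3.5),
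$$|(\mathbf I-\mathbf Q)(\mathbf x_\nu-\mathbf x_0)|\le\Gamma\sum_{j<\nu}\|\pi^{(j)}\|\le\Gamma^2h^{1/2}\sum_{j<\nu}|\mathbf d_j|\le\Gamma^2(\nu h\Delta_\nu)^{1/2}.$$
Therefore
$$\begin{aligned}\Delta_\nu+D_\nu^2&=-2\mathbf x_0^{\rm T}(\mathbf x_\nu-\mathbf x_0)\\&\le2\Gamma^2(\nu h\Delta_\nu)^{1/2}+2|\mathbf Q\mathbf x_0|D_\nu\le2\eta_\nu^{1/2}(\Delta_\nu+D_\nu^2)^{1/2}.\end{aligned}$$
This gives (3.12), and (3.11) follows because $\Gamma\ge1$. ∎

GMRES makes no progress in $k$ steps exactly when $\mathbf r_0^{\rm T}\mathbf Z^l\mathbf r_0=0$ for $1\le l\le k$; compare [23]. We solve these equations near $\mathbf x_0$.

**Lemma 3.6.** *Suppose that $\mathbf Q\mathbf x_0=0$ and $3\sqrt k\,\Gamma^2h^{1/4}\le1$. Then there is $\mathbf s\in\mathbb R^n$ with $|\mathbf s|\le h^{1/4}<1$ and*
$$(\mathbf x_0+\mathbf s)^{\rm T}\mathbf Z^l(\mathbf x_0+\mathbf s)=0,\qquad 1\le l\le k.$$

*Proof.* Note that $h\le\Gamma^{-4}$. Let $\mathbf W=(\mathbf Q\mathbf Z\mathbf x_0,\dots,\mathbf Q\mathbf Z^k\mathbf x_0)\in\mathbb R^{n\times k}$. By (3.5), $|\xi|\le\Gamma h^{1/2}|\mathbf W\xi|$ for all $\xi\in\mathbb R^k$. Hence $\mathbf s(\xi)=\mathbf W(\mathbf W^{\rm T}\mathbf W)^{-1}\xi$ is well defined, and
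$$\mathbf Q\mathbf s=\mathbf s,\qquad \mathbf s^{\rm T}\mathbf Z^l\mathbf x_0=\xi_l,\qquad|\mathbf s|\le\Gamma h^{1/2}|\xi|.$$
The required equations become $\xi=-\Theta(\xi)$, where
$$\Theta_l(\xi)=\mathbf x_0^{\rm T}(\mathbf I-\mathbf Q)\mathbf Z^l(\mathbf x_0+\mathbf s)+\mathbf s^{\rm T}\mathbf Z^l\mathbf Q\mathbf s.$$
On the ball $|\xi|\le3\sqrt k\,\Gamma$ we have $|\mathbf s|\le h^{1/4}$. There (3.6) gives
$$|\Theta_l(\xi)|\le2\Gamma+\Gamma h^{-1/2}|\mathbf s|^2\le3\Gamma.$$
The continuous map $-\Theta$ thus sends this ball into itself, and Brouwer's theorem provides a fixed point. ∎

**Theorem 3.7.** *Under Assumption 1, apply GMRES in the Euclidean inner product with the preconditioner (2.2) and zero initial guess. There are $c,h_0>0$ and $C>1$ such that the following statements hold.*

**(i)** *There is $f\in C_c^\infty(\Omega)$, independent of $h$, for which right preconditioned GMRES($k$) applied to (2.1) satisfies*
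$$|\mathbf r_{\nu k}|^2\ge(1-C^k\nu h)\,|\mathbf r_0|^2,\qquad k,\nu\ge1,\quad h\le h_0.$$
*In particular, without restarts, $|\mathbf r_k|^2\ge(1-h^{1/2})|\mathbf r_0|^2$ for $k\le c\log(1/h)$.*

**(ii)** *For every $f$ in a dense $G_\delta$ subset of $L^2(\Omega)$ and every $k\ge1$, right preconditioned GMRES($k$) satisfies*
$$|\mathbf r_{\nu k}|^2\ge\big(1-C_{k,f}\,\nu h-\epsilon_{k,f}(h)\big)|\mathbf r_0|^2,\qquad\nu\ge1,$$
*where $\epsilon_{k,f}(h)\to0$ as $h\to0$. Thus, for any fixed relative tolerance in $(0,1)$, GMRES($k$) needs at least a constant multiple of $1/h$ steps, and the iteration number without restarts tends to infinity.*

**(iii)** *For each $h\le h_0$, and for each of left and right preconditioning, there is a nonzero real right-hand side for which*
$$\mathbf r_k=\mathbf r_0\qquad\text{for all }k\le c\log(1/h).$$
*For this right-hand side, GMRES($k$) with $k\le c\log(1/h)$ never makes any progress.*

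*Proof.* (i) Take $f=f_*$ from Lemma 3.4, so that $\Gamma\le C^k$. For small $h$ we have $[f_*]\ne0$ and $\mathbf Q[f_*]=0$. Lemma 3.5 gives the first estimate. The second is the case $\nu=1$ with $C^k\le h^{-1/2}$.

(ii) We have $\beta_k(f)>0$ exactly when the Gram determinant of $S_1f,\dots,S_kf$ in $V$ is nonzero. This determinant is continuous in $f$. On each line $f+t(f_*-f)$ it is a polynomial in $t$ that does not vanish at $t=1$. Hence $\{f:\beta_k(f)>0\}$ is open and dense. By Baire's theorem, the intersection of these sets over $k$ is a dense $G_\delta$ set.

Fix $f$ in this set, and normalize it. By (2.3), $|[f]|$ is comparable to the norm of the $L^2$ projection of $f$ onto $V_h$, so $|[f]|\ge c$ for small $h$. Also
$$|\mathbf Q[f]|\le C\|f\|_{L^2(\{\operatorname{dist}(x,\Sigma)\le h\})}\to0.$$
Lemma 3.5 now gives the estimate. The assertion without restarts follows by taking $\nu=1$ for each fixed $k$.

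(iii) For $f=f_*$ we have $3\sqrt k\,\Gamma^2\le C^k$. Lemma 3.6 therefore applies with $k=\lfloor c\log(1/h)\rfloor$ if $c$ is small. The right-hand side $\mathbf x_0+\mathbf s$ proves the claim for right preconditioning.

The adjoint problem has the matrices $\mathbf A^{\rm T}$ and $\mathbf B^{\rm T}$, so its right preconditioned matrix is $(\mathbf B\mathbf A)^{\rm T}$. Applying the result just proved to it and transposing, we find $\mathbf x\ne0$ with $\mathbf x^{\rm T}(\mathbf B\mathbf A)^l\mathbf x=0$ for $1\le l\le c\log(1/h)$. The right-hand side $\mathbf B^{-1}\mathbf x$ proves the claim for left preconditioning. ∎

The field-of-values bounds of the energy theory imply that
$$\|(I-\tau T_h)^kv\|_1\le C\theta^k\|v\|_1,\qquad v\in V_h,\ k\ge1,\tag{3.13}$$
with $\tau>0$ and $\theta\in(0,1)$ independent of $h$. For standard overlapping decompositions, these bounds hold when $b=0$ [22, Chapter 3], and for general $b$ when the coarse mesh and the subdomains are small enough [3].

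**Corollary 3.8.** *Assume Assumption 1 and (3.13), and let $\varepsilon\in(0,1)$. Let $k_\varepsilon(h)$ be the smallest $k$ such that GMRES gives $|\mathbf r_k|\le\varepsilon|\mathbf r_0|$ for all $\mathbf r_0$. Let $k_{\rm rs}(h)$ be the smallest $k$ such that GMRES($k$) converges for all $\mathbf r_0$. For both left and right preconditioning and small $h$,*
$$c\log\frac1h\le k_\varepsilon(h)\le C\Big(\log\frac1h+\log\frac1\varepsilon\Big),\qquad c\log\frac1h\le k_{\rm rs}(h)\le C\log\frac1h.$$

*Proof.* The lower bounds follow from Theorem 3.7(iii). The upper bounds are the norm comparison of [18, 7]: by (3.13), (2.3), (2.4) and the inverse inequality, the spectral norms of $(\mathbf I-\tau\mathbf B\mathbf A)^k$ and $(\mathbf I-\tau\mathbf A\mathbf B)^k$ are at most $Ch^{-1}\theta^k$. ∎

**Remark 1.** The indefinite symmetric part found in [4] amounts to stagnation for one step, which is compatible with a bounded iteration number. Theorem 3.7 gives stagnation of the largest possible order. For left preconditioning, the data must depend on $h$ when (3.13) holds. Indeed, for fixed $f\ne0$ we have $a(Gf,TGf)=\sum_ia(P_iGf,P_iGf)>0$, so $TGf\ne0$. Then $|\mathbf r_0|$ stays bounded below as $h\to0$, while $|\mathbf r_k|\le C\theta^k\|f\|_0$.

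**Remark 2.** Assumption 1 cannot be omitted from Corollary 3.8. Take the five-point Laplacian on the unit square, $V_0=\{0\}$, and two strips with overlap width $\delta$. A sine transform along the strips reduces $T_h$ to one-dimensional problems. It shows that the eigenvalues are $1$, $2$ and $1\pm\rho_j$ with $0\le\rho_j\le e^{-j\delta}$. On this spectrum, the polynomial
$$(1-t)(1-t/2)\prod_{j=1}^l\frac{(1-t)^2-\rho_j^2}{1-\rho_j^2}$$
is bounded by $Ce^{-\delta l^2}$. Since $T_h$ is self-adjoint in the energy inner product, $|\mathbf r_{2l+2}|\le Ch^{-1}e^{-\delta l^2}|\mathbf r_0|$. Thus $O(\sqrt{\log(1/h)})$ steps suffice for any fixed tolerance.

## 4. A weighted Schwarz preconditioner with optimal Euclidean convergence

### 4.1. The preconditioner and its implementation

We now let the decomposition vary and no longer need Assumption 1. Suppose that $\Omega$ is convex and that $V_0$ comes from a shape-regular coarse mesh of size $H\ge h$. Suppose also that there are $\delta\in(0,1]$ and functions $\chi_i\in C^2(\bar\Omega)$, vanishing on $\Omega\setminus\Omega_i$, such that
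$$\sum_{i=1}^J\chi_i^2=1,\qquad|\nabla^j\chi_i|\le C_0\delta^{-j}\quad(j=1,2),$$
$$\operatorname{diam}\Omega_i\le C_0\delta,\qquad H\le C_0\delta,\qquad N\le C_0.\tag{4.1}$$
For a decomposition with generous overlap, such functions are obtained by normalizing smooth cutoff functions. In this section, constants depend only on $\Omega$, the coefficients, $C_0$ and the mesh regularity. They do not depend on $h$, $H$, $\delta$ or $J$.

With $\mathbf D_i=\operatorname{diag}(\chi_i(z_j))$ and $\mathbf B_w=\sum_{i=1}^J\mathbf D_i\mathbf B_i\mathbf D_i$, define
$$\mathbf B_L=\mathbf B_0+(\mathbf I-\mathbf B_0\mathbf A)\mathbf B_w,\qquad\mathbf B_R=\mathbf B_0+\mathbf B_w(\mathbf I-\mathbf A\mathbf B_0).\tag{4.2}$$
We use $\mathbf B_L$ on the left and $\mathbf B_R$ on the right. Each requires the solves in (2.2), diagonal scalings and one product with $\mathbf A$.

The components of (4.2) are known. Weighted local solves appear in [2, 8], and hybrid coarse corrections are described in [22]. Our analysis combines superapproximation [16], a commutator estimate of the kind used in [8], and the pairing of smoothing and approximation properties from multigrid theory [10]. The point here is that $C^2$ weights allow the commutator to be bounded by the $L^2$ norm alone.

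### 4.2. Convergence of GMRES for the preconditioned system

For $v\in V_h$, let $D_iv\in V_{i,h}$ be the nodal interpolant of $\chi_iv$. Then $\sum_iD_i^2=I$. The matrix $\mathbf B_w\mathbf A$ represents the operator $T_wv=\sum_iD_iv_i$, where $v_i\in V_{i,h}$ solves
$$a(v_i,\varphi)=a(v,D_i\varphi),\qquad\varphi\in V_{i,h}.\tag{4.3}$$

**Lemma 4.1.** *For $v\in V_h$ and $\varphi\in V_{i,h}$,*
$$\|D_iv\|_1\le C\big(\|v\|_{1,\Omega_i}+\delta^{-1}\|v\|_{0,\Omega_i}\big),\qquad\|D_i\varphi\|_1\le C\|\varphi\|_1,\tag{4.4}$$
$$|a(D_iv,\varphi)-a(v,D_i\varphi)|\le C\delta^{-1}\|v\|_{0,\Omega_i}\|\varphi\|_1.\tag{4.5}$$

*Proof.* See Appendix C. ∎

**Lemma 4.2.** *Let $W=\{w\in V_h:P_0w=0\}$ and $E=(I-P_0)(I-T_w)$. Then $E$ maps $V_h$ into $W$, and*
$$\|Ev\|_1\le C\delta^{-1}\|v\|_0\quad(v\in V_h),\qquad\|w\|_0\le CH\|w\|_1\quad(w\in W).\tag{4.6}$$

*Proof.* Put $e_i=D_iv-v_i\in V_{i,h}$, so that $v-T_wv=\sum_iD_ie_i$. By (4.3),
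$$a(e_i,e_i)=a(D_iv,e_i)-a(v,D_ie_i).$$
Coercivity and (4.5) give $\|e_i\|_1\le C\delta^{-1}\|v\|_{0,\Omega_i}$. The first estimate follows from (4.4), the bound $N\le C_0$ and the boundedness of $P_0$.

For $w\in W$, let $z\in V$ solve $a(\cdot,z)=(w,\cdot)$. On a convex domain, $\|z\|_2\le C\|w\|_0$ [9, Chapter 3]. If $z_H\in V_0$ is the nodal interpolant of $z$, then
$$\|w\|_0^2=a(w,z-z_H)\le CH\|w\|_1\|w\|_0.$$
This proves the second estimate. ∎

**Theorem 4.3.** *Under the assumptions of Section 4.1, there are $c_0,C>0$ and $\theta\in(0,1)$ such that, if $H\|b\|_{L^\infty}\le c_0$, Euclidean GMRES for $\mathbf B_L\mathbf A$ and for $\mathbf A\mathbf B_R$ satisfies*
$$|\mathbf r_k|\le C\theta^k|\mathbf r_0|,\qquad k\ge1,$$
*for every initial residual. Moreover, the spectral norms of $\mathbf I-\mathbf B_L\mathbf A$ and $\mathbf I-\mathbf A\mathbf B_R$ are at most $CH/\delta$.*

*Proof.* The matrix $\mathbf B_L\mathbf A$ represents $\hat T=I-E$. By (4.6), $\|Ev\|_0\le C(H/\delta)\|v\|_0$, which is the last assertion for $\mathbf B_L$.

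For $w\in W$ we have $\hat Tw=(I-P_0)T_ww\in W$, and $\|\hat Tw\|_1\le C\|w\|_1$ by (4.6) and (4.1). Let $w_i$ be defined by (4.3) with $v=w$. Since $a(w,\cdot)$ vanishes on $V_0$,
$$a(w,\hat Tw)=\sum_ia(w,D_iw_i)=\sum_ia(w_i,w_i)\ge c\sum_i\|w_i\|_1^2.$$
By (4.4) and (4.6), $\sum_i\|D_iw\|_1^2\le C\|w\|_1^2$. Hence
$$c\|w\|_1^2\le\sum_ia(w,D_i^2w)=\sum_ia(w_i,D_iw)\le C\Big(\sum_i\|w_i\|_1^2\Big)^{1/2}\|w\|_1.$$
Together, these estimates give $a(w,\hat Tw)\ge c\|w\|_1^2$.

The symmetric part $a_s$ of $a$ is an inner product equivalent to that of $V$. For $w,z\in W$, (4.6) gives
$$|a(w,z)-a_s(w,z)|=\tfrac12|(b\cdot\nabla w,z)-(b\cdot\nabla z,w)|\le CH\|b\|_{L^\infty}\|w\|_1\|z\|_1.$$
For small $c_0$ we therefore have $a_s(w,\hat Tw)\ge c\|w\|_1^2$ on $W$. Expanding $a_s(w-\tau\hat Tw,w-\tau\hat Tw)$ shows that, for a fixed small $\tau>0$, the operator $I-\tau\hat T$ contracts $W$ in the $a_s$ norm by a fixed factor $\theta\in[1/2,1)$.

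For any $v\in V_h$, the function $(I-\tau\hat T)^{k-1}Ev$ lies in $W$. Both parts of (4.6) now give
$$\|(I-\tau\hat T)^{k-1}(I-\hat T)v\|_0\le CH\theta^{k-1}\|Ev\|_1\le C\theta^k\|v\|_0.$$
By (2.3), the polynomial $(1-\tau t)^{k-1}(1-t)$ evaluated at $\mathbf B_L\mathbf A$ has spectral norm at most $C\theta^k$. This proves the GMRES estimate for $\mathbf B_L$.

Finally, $(\mathbf A\mathbf B_R)^{\rm T}$ is the matrix $\mathbf B_L\mathbf A$ of the adjoint problem. Transposition preserves spectral norms, so both assertions hold for $\mathbf B_R$. ∎

**Remark 3.** In contrast to Corollary 3.8, one sufficiently large restart length now works for all meshes and decompositions covered by Theorem 4.3. If $H/\delta$ is small enough, the Euclidean field of values lies in the disc $|z-1|\le1/2$, and every restart length works. The condition $H\|b\|_{L^\infty}\le c_0$ is of the same kind as the coarse mesh condition in [3], and it is void for symmetric problems.

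## 5. Conclusion

We have shown that the optimality of additive Schwarz preconditioned GMRES in the energy norm does not extend to the Euclidean norm. When subdomain boundaries cross, the logarithmic loss in the known upper bounds is attained, and restarting can cause algebraic growth or complete failure. Smooth weights and a hybrid coarse correction remove the mesh dependence.

The lower bounds are asymptotic, and we have not estimated their constants. Because of the factor $C^k$ in Theorem 3.7(i), long restarts may be affected only on extremely fine meshes. The restricted and multiplicative Schwarz methods are not covered by our lower bounds.

## References

[1] H. Blum and M. Dobrowolski, On finite element methods for elliptic equations on domains with corners, Computing, 28 (1982), 53–63.

[2] X.-C. Cai and M. Sarkis, A restricted additive Schwarz preconditioner for general sparse linear systems, SIAM J. Sci. Comput., 21 (1999), 792–797.

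[3] X.-C. Cai and O. B. Widlund, Domain decomposition algorithms for indefinite elliptic problems, SIAM J. Sci. Statist. Comput., 13 (1992), 243–258.

[4] X.-C. Cai and J. Zou, Some observations on the $l^2$ convergence of the additive Schwarz preconditioned GMRES method, Numer. Linear Algebra Appl., 9 (2002), 379–397.

[5] S. C. Eisenstat, H. C. Elman and M. H. Schultz, Variational iterative methods for nonsymmetric systems of linear equations, SIAM J. Numer. Anal., 20 (1983), 345–357.

[6] J. Galkowski, E. A. Spence and P.-H. Tournier, Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation, arXiv:2610.11774, 2026.

[7] S. Gong, I. G. Graham and E. A. Spence, Domain decomposition preconditioners for high-order discretizations of the heterogeneous Helmholtz equation, IMA J. Numer. Anal., 41 (2021), 2139–2185.

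[8] I. G. Graham, E. A. Spence and J. Zou, Domain decomposition with local impedance conditions for the Helmholtz equation with absorption, SIAM J. Numer. Anal., 58 (2020), 2515–2543.

[9] P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

[10] W. Hackbusch, Multi-Grid Methods and Applications, Springer, 1985.

[11] T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

[12] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trans. Moscow Math. Soc., 16 (1967), 227–313.

[13] W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

[14] P. Matalon and N. Spillane, Any nonincreasing convergence curves are simultaneously possible for GMRES and weighted GMRES, as well as for left and right preconditioned GMRES, arXiv:2506.17193, 2025.

[15] H. Q. Nguyen, K. Cools and C. V. Le, Convergence of GMRES for preconditioned weakly T-coercive operator equations with an application to operator preconditioning, arXiv:2612.08715, 2026.

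[16] J. A. Nitsche and A. H. Schatz, Interior estimates for Ritz–Galerkin methods, Math. Comp., 28 (1974), 937–958.

[17] Y. Saad and M. H. Schultz, GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems, SIAM J. Sci. Statist. Comput., 7 (1986), 856–869.

[18] M. Sarkis and D. B. Szyld, Optimal left and right additive Schwarz preconditioning for minimal residual methods with Euclidean and energy norms, Comput. Methods Appl. Mech. Engrg., 196 (2007), 1612–1621.

[19] G. Savaré, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal., 152 (1998), 176–201.

[20] L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp., 54 (1990), 483–493.

[21] N. Spillane, P. Matalon and D. B. Szyld, Do you precondition on the left or on the right?, arXiv:2512.05160, 2025.

[22] A. Toselli and O. Widlund, Domain Decomposition Methods: Algorithms and Theory, Springer, 2005.

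[23] I. Zavorin, D. P. O'Leary and H. Elman, Complete stagnation of GMRES, Linear Algebra Appl., 367 (2003), 165–183.

## Appendix A. Proof of Lemma 2.1

We use three known facts on a bounded Lipschitz domain $D$.

(a) If $w\in H_0^1(D)$ and $\nabla\cdot(\kappa\nabla w)\in H^{-3/4}(D)$, with $\kappa$ Lipschitz and bounded below by a positive constant, then [19]
$$\|w\|_{H^{5/4}(D)}\le C\|\nabla\cdot(\kappa\nabla w)\|_{H^{-3/4}(D)}.$$

(b) Differentiation is bounded from $H^{1/4}(D)$ to $H^{-3/4}(D)$, and extension by zero is bounded from $H^{1/4}(D)$ to $H^{1/4}(\mathbb R^d)$ [9, Section 1.4], [13, Chapter 3].

(c) If the mesh resolves $D$, the Scott–Zhang operator preserves zero boundary values, and its $H^1$ error is at most $Ch^{1/4}\|w\|_{H^{5/4}(D)}$. This follows from [20] by interpolation between $H^1$ and $H^2$.

For $w=Gy$, we have $-\nabla\cdot(\kappa\nabla w)=y-b\cdot\nabla w-\gamma w\in L^2(\Omega)$. Thus (a) and coercivity give $\|Gy\|_{5/4}\le C\|y\|_0$.

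For $w=P_iv$ with $i\ge1$, we have in $\Omega_i$
$$-\nabla\cdot(\kappa\nabla w)=-\nabla\cdot(\kappa\nabla v)+b\cdot\nabla(v-w)+\gamma(v-w).$$
By (b), the right side has $H^{-3/4}(\Omega_i)$ norm at most $C\|v\|_{5/4}$. Applying (a) and extending $\nabla w$ by zero, we get $\|P_iv\|_{5/4}\le C\|v\|_{5/4}$.

Functions in $V_0$ have piecewise constant gradients, so $V_0\subset X$ by (b). The bound for $P_0$ follows from finite dimensionality.

Finally, $G_hy$ and $P_{i,h}v$ are the Galerkin approximations of $Gy$ and $P_iv$. Céa's lemma and (c) give the error estimates. ∎

## Appendix B. Proof of Lemma 3.3

We adapt the construction of dual singular functions at corners [12, 1] to the operator $T$.

**Step 1: the angular problem.** Let $\vartheta_1,\dots,\vartheta_q$ be the distinct endpoints of the arcs in Assumption 1. Let $\mu\ne0$ satisfy $|\operatorname{Re}\mu|<1/2$, so that $\sin(\mu\ell)\ne0$ for $0<\ell\le2\pi$. Consider the continuous functions $\Phi$ on the circle with $\Phi''+\mu^2\Phi=0$ between consecutive $\vartheta_j$. Their values at the $\vartheta_j$ identify them with $\mathbb C^q$.

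If $I_i=(\alpha,\alpha')$ is a proper arc, define
$$(\Pi_i\Phi)(\vartheta)=\Phi(\vartheta)-\Phi(\alpha)\frac{\sin\mu(\alpha'-\vartheta)}{\sin\mu(\alpha'-\alpha)}-\Phi(\alpha')\frac{\sin\mu(\vartheta-\alpha)}{\sin\mu(\alpha'-\alpha)}\qquad(\vartheta\in I_i),$$
and set $\Pi_i\Phi=0$ outside $I_i$. Put $\Pi_i=0$ if $I_i$ is empty, and $\Pi_i=I$ if $I_i$ is the whole circle.

The matrix of $\sum_{i\ge1}\Pi_i$ is holomorphic in $\mu$ and has the form $M(\mu)=F-K(\mu)$, where $F$ is a constant diagonal matrix and $K$ has zero diagonal. The entry $K_{jj'}$ is a sum of the sine quotients above, one for each arc that contains $\vartheta_j$ and has $\vartheta_{j'}$ as an endpoint. Thus
$$\operatorname{tr}M(\mu)^2=\operatorname{tr}F^2+\sum_{j,j'}K_{jj'}(\mu)K_{j'j}(\mu).$$

For $\mu=\mathrm it$ with $t>0$, every quotient is positive and tends to zero as $t\to\infty$. Each of the two crossing arcs contains an endpoint of the other, because it is connected and meets both the other arc and its complement. Hence the last sum is positive for $t>0$ and tends to zero. By the identity theorem, $\operatorname{tr}M(\mu)^2$ is not constant on any disc.

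Away from a discrete set, the eigenvalues and eigenprojections of a holomorphic matrix function are locally holomorphic [11, Section II.1]. Therefore, on some disc in $\{0<\operatorname{Re}\mu<1/12\}$, the matrix $M(\mu)$ has a nonconstant holomorphic eigenvalue $\lambda(\mu)$. On a smaller disc, $\lambda$ is injective and $M-\lambda I$ has constant rank, so there is a holomorphic eigenvector $\Phi\ne0$.

**Step 2: the choice of $\Lambda$.** For $i\ge1$, let $P_i^0$ be the projection onto $H_0^1(\Omega_i)$ that is orthogonal for $(\kappa\nabla\cdot,\nabla\cdot)$. For $w\in H_0^1(\Omega_i)$,
$$(\kappa\nabla(P_i-P_i^0)v,\nabla w)=(b\cdot\nabla(v-P_iv)+\gamma(v-P_iv),w).$$
Since $L^2$ embeds compactly in $H^{-1}$, the operator $P_i-P_i^0$ is compact. Also, $P_0$ has finite rank. Thus $T$ is a compact perturbation of a bounded self-adjoint operator on $V$.

By the analytic Fredholm theorem, the spectrum of $T$ is discrete in $\mathbb C\setminus\mathbb R$. The open image of $\lambda(\mu)$ therefore contains a disc $\Lambda\subset\mathbb C\setminus\mathbb R$ in the resolvent set of $T$. We regard $\mu$ and $\Phi$ as holomorphic functions of $\lambda\in\Lambda$.

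**Step 3: the singular part.** Choose $\zeta\in C_c^\infty(U)$ that is independent of $\vartheta$, independent of $r$ for small $r$, and equal to one near $x_*$. Put
$$\psi^0=\zeta r^{-\mu}\Phi,\qquad\psi_i^0=\zeta r^{-\mu}\Pi_i\Phi,\qquad\text{so that}\qquad\sum_{i\ge1}\psi_i^0=\lambda\psi^0.$$
Their gradients are $O(r^{-1-\operatorname{Re}\mu})$, and $(1+\operatorname{Re}\mu)p'<2$. Cutting off near $r=0$ shows that $\psi_i^0\in W_0^{1,p'}(\Omega_i)$. Since $\lambda\ne0$, it follows that $\psi^0\in W_0^{1,p'}(\Omega)$. These functions depend holomorphically on $\lambda$. On the other hand, $\psi^0\notin H^1(\Omega)$, because $\partial_r\psi^0=-\mu r^{-\mu-1}\Phi$ near $x_*$.

On $\Omega_i$, the difference $\eta_i=\psi^0-\psi_i^0$ is either zero or the product of $\zeta$ and a harmonic function $r^{-\mu}(c_1\cos\mu\vartheta+c_2\sin\mu\vartheta)$. By the choice of $\zeta$, we have $|\Delta\eta_i|\le Cr^{-\operatorname{Re}\mu}$ on its support, so $\Delta\eta_i\in L^2(\Omega_i)$. For $w\in C_c^\infty(\Omega_i)$, and by density for $w\in W_0^{1,p}(\Omega_i)$,
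$$a(w,\eta_i)=\int_{\Omega_i}\big(-\kappa w\Delta\eta_i-w\nabla\kappa\cdot\nabla\eta_i+(b\cdot\nabla w+\gamma w)\eta_i\big).\tag{B.1}$$
Since $H^1\subset L^p$, the right side is a bounded functional of $w\in H_0^1(\Omega_i)$, holomorphic in $\lambda$.

Let $v\in X$. By Lemma 2.1, $P_iv\in W^{1,p}(\Omega_i)$ has zero trace, so it belongs to $W_0^{1,p}(\Omega_i)$. The identity $a(P_iv,w)=a(v,w)$ extends by density from $w\in C_c^\infty(\Omega_i)$ to $w=\psi_i^0$. Summing over $i$ gives
$$a((T-\lambda)v,\psi^0)=a(P_0v,\psi^0)+\sum_{i\ge1}a(P_iv,\eta_i)=:\ell_\lambda(v).$$
By (B.1) and the finite dimension of $V_0$, the functional $\ell_\lambda$ extends to an element of $V'$ that is holomorphic in $\lambda$.

**Step 4: the correction.** By coercivity, there is a unique $\psi^1\in V$, holomorphic in $\lambda$, such that
$$a(v,\psi^1)=-\ell_\lambda\big((T-\lambda)^{-1}v\big),\qquad v\in V.$$
Then $\psi_\lambda=\psi^0+\psi^1$ satisfies $a((T-\lambda)v,\psi_\lambda)=0$ for all $v\in X$. It is nonzero because $\psi^1\in H^1$ and $\psi^0\notin H^1$. ∎

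## Appendix C. Proof of Lemma 4.1

Write $\chi=\chi_i$ and $D=D_i$. The second derivatives of $v\in V_h$ vanish on each element. The elementwise interpolation estimate and (4.1) therefore give
$$\|\chi v-Dv\|_1\le Ch\big(\delta^{-1}\|v\|_{1,\Omega_i}+\delta^{-2}\|v\|_{0,\Omega_i}\big).\tag{C.1}$$
With the product rule and $h\le C_0\delta$, this proves the first estimate in (4.4). The second follows from the Friedrichs inequality $\|\varphi\|_0\le C\delta\|\varphi\|_1$.

By (C.1) and the inverse and Friedrichs inequalities,
$$\|\chi v-Dv\|_1\le C\delta^{-1}\|v\|_{0,\Omega_i},\qquad\|\chi\varphi-D\varphi\|_1\le Ch\delta^{-1}\|\varphi\|_1.$$
The function $\chi\varphi-D\varphi$ is supported in $\bar\Omega_i$, and $\|v\|_{1,\Omega_i}\le Ch^{-1}\|v\|_{0,\Omega_i}$. Thus replacing $Dv$ and $D\varphi$ by $\chi v$ and $\chi\varphi$ changes the left side of (4.5) by at most $C\delta^{-1}\|v\|_{0,\Omega_i}\|\varphi\|_1$.

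Finally, one integration by parts gives
$$a(\chi v,\varphi)-a(v,\chi\varphi)=\int_{\Omega_i}v\,\big(2\kappa\nabla\chi\cdot\nabla\varphi+\varphi\,\nabla\cdot(\kappa\nabla\chi)+\varphi\,b\cdot\nabla\chi\big).$$
By (4.1) and the Friedrichs inequality, its modulus is also at most $C\delta^{-1}\|v\|_{0,\Omega_i}\|\varphi\|_1$. This proves (4.5). ∎
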